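# A cellular proof of the Bahri–Bendersky–Cohen–Gitler splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahri, Bendersky, Cohen and Gitler proved that the suspension of a polyhedral product splits naturally as a wedge of suspended polyhedral smash products. We give a direct proof. The two spaces have the same cells, and the splitting map is given on cellular chains by a unitriangular matrix. Whitehead's theorem finishes the argument. No other splitting theorem is used, not even that of $\Sigma(X\times Y)$.

## 1. The theorem

Let $K$ be a simplicial complex on $[m]=\{1,\dots,m\}$, with $\emptyset\in K$. Let $(X_i,A_i)$, $i\in[m]$, be pointed CW pairs, so that the base point $*$ is a $0$-cell of the subcomplex $A_i$. The pairs need not be finite. Products carry the compactly generated topology, and $\Sigma Y=S^1\wedge Y$ with $S^1=[0,1]/\{0,1\}$.

The *polyhedral product* is

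$$Z=Z(K;(\underline X,\underline A))=\Big\{x\in \prod_{i=1}^m X_i:\ \{i: x_i\notin A_i\}\in K\Big\}.$$

It is the union of the subcomplexes $D(\sigma)=\prod_{i\in\sigma}X_i\times\prod_{i\notin\sigma}A_i$ for $\sigma\in K$.

For nonempty $I\subseteq[m]$, put $K_I=\{\sigma\in K:\sigma\subseteq I\}$. The *polyhedral smash product*

$$\widehat Z_I=\widehat Z(K_I;(\underline X_I,\underline A_I))\subseteq\bigwedge_{i\in I}X_i$$

is the union of the subcomplexes $\widehat D_I(\sigma)=\bigwedge_{i\in\sigma}X_i\wedge\bigwedge_{i\in I\setminus\sigma}A_i$ for $\sigma\in K_I$. Since $K$ is closed under taking subsets, projection gives a surjection

$$q_I:Z\to\widehat Z_I,\qquad q_I(x)=\bigwedge_{i\in I}x_i.$$

Put $W=\bigvee_{I\neq\emptyset}\widehat Z_I$, and list the nonempty subsets of $[m]$ in any order $I_1,\dots,I_N$. The splitting map $H:\Sigma Z\to\Sigma W$ is the sum of the maps $\Sigma q_I$:

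$$H(t\wedge x)=(Nt-k+1)\wedge q_{I_k}(x)\qquad\text{for }\ \tfrac{k-1}{N}\le t\le\tfrac kN .$$

This is the restriction to $\Sigma Z$ of the classical splitting map for $\Sigma(X_1\times\dots\times X_m)$.

**Theorem 1** ([1, Theorem 2.10]). *If the $X_i$ and $A_i$ are connected, or more generally if $Z$ is connected, then*

$$H:\Sigma Z(K;(\underline X,\underline A))\longrightarrow\Sigma\bigvee_{\emptyset\ne I\subseteq[m]}\widehat Z(K_I;(\underline X_I,\underline A_I))$$

*is a natural pointed homotopy equivalence.*

The first hypothesis implies the second, because each $D(\sigma)$ is then connected and contains the base point.

### Earlier proofs

The original proof [1] quotes the James–Milnor splitting of a suspended product and applies it to each $D(\sigma)$. It then assembles these equivalences using two comparison theorems for homotopy colimits, the Homotopy Lemma and the Projection Lemma. The textbook account [3, §8.3] also works with diagrams of spaces. Hornslien [6] gives an $\infty$-categorical version.

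The simplest earlier proof I know is that of Iriye and Kishimoto [7, §§2–3], which extends James's retractile argument. They filter $Z$ by cofibrations, construct compatible retractions, identify the filtration quotients, and induct. At each stage they invert the equivalence already obtained to produce a homotopy retraction. They then quote a splitting theorem for cofibrations whose suspension has such a retraction [7, Lemma 2.6]. Their method also covers NDR pairs and other diagrams, which are not considered here.

### What is new

The contribution is the proof. It rests on one observation: for arbitrary pointed CW pairs, the projections $q_I$ give an *isomorphism of cellular chain complexes* $\widetilde C_*(Z)\cong\widetilde C_*(W)$, and this can be read off one cell at a time. The proof needs no diagrams of spaces, no cofibration sequences, no induction and no prior splitting theorem. The James–Milnor splitting for connected complexes comes out as the case where $K$ is a simplex.

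Grading cells by their support is familiar for the pairs $(D^2,S^1)$ [3, Chapter 4] and $(D^1,S^0)$. For the latter, Choi, Kaji and Theriault [4, Lemma 3.1] take the splitting as known and match its summands with those of Cai's cochain model. I have not found this grading used to prove the general theorem.

### Textbook facts used

We use the usual cell structures on products and quotients, the suspension isomorphism, and the following facts from [5].

* **(F1)** The reduced cellular chain complex $\widetilde C_*(Y)=C_*(Y,*)$ is free abelian on the cells other than $*$. It computes $\widetilde H_*(Y)$, naturally for pointed cellular maps (§2.2).
* **(F2)** The suspension of a connected CW complex is simply connected (van Kampen's theorem). A map of simply connected CW complexes inducing an isomorphism on integral homology is a homotopy equivalence (Whitehead's theorem, Corollary 4.33).
* **(F3)** If $(Y,B)$ and $(Y',B)$ are CW pairs, a homotopy equivalence $Y\to Y'$ that is the identity on $B$ is a homotopy equivalence rel $B$ (Propositions 0.16 and 0.19).

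## 2. Proof of Theorem 1

**Step 1. $Z$ and $W$ have the same cells.** The cells of $Z$ are the products $e=e_1\times\dots\times e_m$ of cells $e_i$ of $X_i$ such that $\{i:e_i\not\subseteq A_i\}\in K$. Call $S(e)=\{i:e_i\ne *\}$ the *support* of $e$. Only the base point has empty support.

The non-base cells of $\widehat Z_I$ are the products $\bigwedge_{i\in I}e_i$ such that every $e_i\ne *$ and $\{i\in I:e_i\not\subseteq A_i\}\in K$. Since $*\in A_i$, deleting the base-point factors,

$$e\longmapsto\hat e=\bigwedge_{i\in S(e)}e_i,$$

is a dimension-preserving bijection from the cells of $Z$ with support $I$ to the non-base cells of $\widehat Z_I$. Taking all $I$ together, it matches the basis of $\widetilde C_*(Z)$ with that of $\widetilde C_*(W)$.

**Step 2. The matrix is unitriangular.** The maps $q_I$ are cellular, so they define a chain map

$$h=\sum_I(q_I)_\#:\ \widetilde C_*(Z)\longrightarrow\bigoplus_I\widetilde C_*(\widehat Z_I)=\widetilde C_*(W).$$

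Let $e$ be a non-base cell of $Z$.

* If $I\not\subseteq S(e)$, then $q_I$ sends the closure of $e$ to the base point, so $(q_I)_\#e=0$.
* If $I=S(e)$, then $q_I$ composed with the characteristic map of $e$ is the characteristic map of $\hat e$, so $(q_I)_\#e=\hat e$.

Therefore

$$h(e)\ \in\ \hat e+\bigoplus_{I\subsetneq S(e)}\widetilde C_*(\widehat Z_I).$$

Identify the two graded groups using the bases of Step 1. Then $h=1+\nu$, where $\nu$ sends each cell to a combination of cells of strictly smaller support. Hence $\nu^m=0$, and the finite sum $1-\nu+\nu^2-\cdots$ is inverse to $h$. So $h$ is a bijective chain map. By (F1), the map

$$\big((q_I)_*\big)_I:\ \widetilde H_*(Z)\longrightarrow\bigoplus_I\widetilde H_*(\widehat Z_I)\tag{1}$$

is an isomorphism.

**Step 3. Whitehead's theorem.** The composite of $H$ with the collapse $\Sigma W\to\Sigma\widehat Z_I$ is homotopic to $\Sigma q_I$, by reparametrizing the suspension coordinate. So under the suspension isomorphism, $H$ induces the isomorphism (1) on homology.

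Since $Z$ is connected, so are its images $\widehat Z_I$ and their wedge $W$. By (F2), $H$ is a homotopy equivalence. By (F3) with $B=*$, it is a pointed homotopy equivalence.

**Naturality.** Maps of pointed pairs, cellular or not, commute with every $q_I$. So do inclusions $K\subseteq K'$ of complexes on $[m]$. Hence both commute strictly with $H$. ∎

### Remarks

1. **Larger vertex sets.** Suppose $K$ embeds in a complex $K'$ with more vertices. List the subsets of $[m]$ in the order inherited from the list for $K'$. The induced map of polyhedral products inserts base points, so $q_J$ is constant on its image unless $J\subseteq[m]$. Thus $H$ is natural for this embedding too, up to the homotopy that deletes the constant intervals.

2. **Disconnected $A_i$.** If every $\{i\}$ lies in $K$, as is assumed in [1], it suffices that the $X_i$ be connected. Given $x\in Z$, first move each coordinate lying outside its $A_i$ to the base point. Then move the other coordinates to the base point one at a time. These paths stay in $Z$, so $Z$ is connected. Theorem 1 therefore covers the pair $(D^1,S^0)$.

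3. **The off-diagonal terms.** If each $X_i$ has only one $0$-cell, then dropping a non-base factor lowers dimension, so $h$ is the identity matrix. Off-diagonal terms come only from extra vertices. For example, take $m=2$, a non-base vertex $v$ of $X_1$ and a positive-dimensional cell $c$ of $X_2$ with $v\times c\subseteq Z$. Then $h(v\times c)=v\wedge c+c$.

## 3. The explicit forms of the splitting

The proof of the main theorem is complete. The paper [1] goes on to identify the summands when the inclusions $A_i\to X_i$ are null-homotopic, using the Wedge Lemma for homotopy colimits. For completeness, we derive this directly as well. The device of distributing smash products over wedges comes from the Cartan formula of [2], and the cubical model of a cone is standard (see [3]).

For $\sigma\in K_I$, let $\operatorname{lk}_I\sigma=\{\tau\subseteq I\setminus\sigma:\sigma\cup\tau\in K\}$. Its barycentric subdivision is the order complex written $\Delta((\overline K_I)_{<\sigma})$ in [1]. For joins we use the standard equivalence $L*Y\simeq\Sigma L\wedge Y$ of pointed CW complexes, and the convention $\emptyset*Y=Y$.

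**Theorem 2** ([1, Theorem 2.12]). *If each $X_i$ is connected and each inclusion $A_i\to X_i$ is null-homotopic, then*

$$\widehat Z_I\simeq\bigvee_{\sigma\in K_I}|\operatorname{lk}_I\sigma|*\widehat D_I(\sigma).$$

*Proof.* Give $[0,1]$ the base point $1$. Let $CA_i=[0,1]\wedge A_i$, which contains $A_i$ as the points $0\wedge a$.

The null-homotopies may be taken pointed. Indeed, free homotopy classes are the $\pi_1(X_i)$-orbits of pointed classes [5, Proposition 4A.2], and the constant class is fixed by the action. So the inclusion extends to a map $c_i:CA_i\to X_i$.

The map $(\mathrm{id},c_i):X_i\vee CA_i\to X_i$ is a homotopy equivalence, and it carries $A_i\subseteq CA_i$ identically onto $A_i\subseteq X_i$. By (F3) it is a homotopy equivalence rel $A_i$. Maps and homotopies of pointed pairs act coordinatewise on polyhedral smash products. We may therefore compute $\widehat Z_I$ using the pairs $(X_i\vee CA_i,A_i)$, with $A_i$ the base of the cone.

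Distributing the smash product over the wedges gives

$$\bigwedge_{i\in I}(X_i\vee CA_i)=\bigvee_{\sigma\subseteq I}\Big(\bigwedge_{i\in I\setminus\sigma}[0,1]\Big)\wedge\widehat D_I(\sigma),$$

where $\widehat D_I(\sigma)$ still refers to the original pairs and an empty smash product is $S^0$. Consider a non-base point $t\wedge d$ of the summand indexed by $\sigma$. Its coordinates outside the bases of the cones are those indexed by $\sigma\cup\{i:t_i>0\}$. The polyhedral smash product of the new pairs is therefore

$$\bigvee_{\sigma\in K_I}(Q_\sigma/L_\sigma)\wedge\widehat D_I(\sigma),$$

where

$$Q_\sigma=\big\{t\in[0,1]^{I\setminus\sigma}:\{i:t_i>0\}\in\operatorname{lk}_I\sigma\big\},\qquad L_\sigma=\{t\in Q_\sigma:\text{some }t_i=1\}.$$

If $|\operatorname{lk}_I\sigma|$ is empty, then $Q_\sigma/L_\sigma=\{0\}/\emptyset=S^0$, and the summand is $\widehat D_I(\sigma)$, as required.

Otherwise, $t\mapsto t/\sum_i t_i$ is a homeomorphism $L_\sigma\to|\operatorname{lk}_I\sigma|$, and $Q_\sigma$ is the cone on $L_\sigma$ with apex $0$. So $Q_\sigma/L_\sigma\simeq\Sigma|\operatorname{lk}_I\sigma|$, and the summand is homotopy equivalent to the stated join. ∎

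Under the hypotheses of both theorems, we obtain [1, Theorem 2.13]:

$$\Sigma Z\simeq\Sigma\bigvee_{I\neq\emptyset}\ \bigvee_{\sigma\in K_I}|\operatorname{lk}_I\sigma|*\widehat D_I(\sigma).$$

A smash product or join with a contractible factor is contractible. This gives the two best-known special cases.

* If every $A_i$ is contractible, only the terms with $\sigma=I$ remain. This is [1, Theorem 2.15]:
$$\Sigma Z\simeq\Sigma\bigvee_{\emptyset\ne I\in K}\ \bigwedge_{i\in I}X_i.$$

* If every $X_i$ is contractible, only the terms with $\sigma=\emptyset$ remain, and $|K_I|$ is a simplex when $I\in K$. This is [1, Theorem 2.21]:
$$\Sigma Z\simeq\Sigma\bigvee_{I\notin K}|K_I|*\bigwedge_{i\in I}A_i.$$
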